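\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Lemma*}{Lemma}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\dfn{\bf}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\OO{{\mathcal O}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\ch{\mathop{\mathrm{ch}}}

\begin{document}
\pagestyle{plain}

\title{Kempf collapsings and hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Knutson and Shimozono [2006] gave a divided difference algorithm for the
  multidegree of the image of a Kempf collapsing, using Bott-Samelson
  manifolds and localization in equivariant Chow theory. We derive it
  from the hyperplane rule that defines multidegrees, by cutting one cone
  with two coordinate hyperplanes and comparing the results.

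  Their theorem is false as printed when the fibers are allowed to have
  positive dimension. The algorithm returns the multidegree times the
  number of points in which a general fiber meets a Schubert cell, and
  this can exceed the number of components of the fiber. We give
  counterexamples and prove the corrected theorem for all collapsings.
  For generically finite collapsings their formulae are recovered
  unchanged, including those for ADE quiver loci.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Kempf collapsings}
Fix a connected complex reductive group $G$, with a maximal torus, Borel
subgroup and parabolic subgroup $T\leq B\leq P$. As in \cite{KS}, the roots
of $B$ are the {\em negative} ones. Write $\Delta$ and $\Delta_P$ for the
roots of $G$ and of $Lie(P)$, so that $\Delta\setminus\Delta_P$ consists of
positive roots. The Weyl groups $W\geq W_P$ have long elements $w_0,w_0^P$,
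and $W^P$ is the set of shortest representatives of $W/W_P$.
Varieties are reduced and irreducible.

Let $Z$ be a closed $P$-stable subvariety of a representation $Y$ of $G$.
The associated {\dfn collapsing} \cite{Ke} is the proper map
$$ \kappa : G\times^P Z \to G\cdot Z\subseteq Y, \qquad [g,z]\mapsto gz. $$
Its fiber over $y$ is $F_y = \{gP : y\in gZ\}\subseteq G/P$. Let $d$ be the
number of connected components of $F_y$ for general $y\in G\cdot Z$.
(When $Z$ is normal, as it is in \cite{KS}, these are also the irreducible
components.)

The problem is to compute the {\dfn multidegree} $[G\cdot Z]$, a polynomial
in $\Sym^\bullet(T^*)$, from $[Z]$. Each simple root $\alpha$ has a
reflection $r_\alpha$ and an operator $\partial_\alpha=(1-r_\alpha)/\alpha$.
A {\dfn run} starts from $m_0=[Z]$ and passes from $m_{j-1}$ to any
{\em nonzero} polynomial $m_j=\partial_{\alpha_j}m_{j-1}$, continuing for as
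long as there is one. Its {\dfn word} is $\cdots r_{\alpha_2}r_{\alpha_1}$.

\begin{Theorem}\label{thm:main}
  Suppose that the weights of $Y$ lie in an open half-space.
  \begin{enumerate}
  \item[(a)] Every run has exactly $k=\dim G\cdot Z-\dim Z$ steps, and its
    word is a reduced word for some $w\in W^P$. It ends at
    $d_w\,[G\cdot Z]$, where
    $$ d_w = \#\,(F_y\cap BwP/P) \qquad\text{for general } y\in G\cdot Z. $$
    The number $d_w$ is a positive multiple of $d$.
  \item[(b)] If $\kappa$ is generically finite, the words of the runs are
    exactly the reduced words for $w_0w_0^P$. Every run ends at
    $$ d\,[G\cdot Z] = \sum_{w\in W^P} w\cdot
    \frac{[Z]}{\prod_{\beta\in\Delta\setminus\Delta_P}\beta}. $$
  \end{enumerate}
\end{Theorem}

This is the main theorem of Knutson and Shimozono \cite[Theorem 1]{KS},
with no hypothesis on the singularities of $Z$, and with two corrections.
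The first repairs a slip. Their statement gives the number of steps as
$\dim G\times^PZ-\dim G\cdot Z$, which is zero for birational $\kappa$,
whereas their proof finds our $k$. The second is substantial. They have $d$
in place of $d_w$ in part (a), and {\em that assertion is false}.

\begin{Example}\label{ex:curves}
  Let $G=GL_3$ and $Y=\Sym^n\C^3$ with $n\geq2$, where the basis vectors
  $e_i$ of $\C^3$ have weights $x_i$. Let $P$ be the stabilizer of
  $\langle e_2,e_3\rangle$, and $Z$ the hyperplane of forms with no
  $e_1^n$ term. Then $G/P$ is the dual projective plane, and $gZ$ consists
  of the forms vanishing at the point $gP$. So $F_y$ is the plane curve
  $\{y=0\}$, which is irreducible for general $y$. Hence $G\cdot Z=Y$ and
  $d\,[G\cdot Z]=1$. But $[Z]=nx_1$, and the only run ends at
  $$ \partial_{x_1-x_2}(nx_1)=n. $$
  This is $d_w$, the number of points of the curve on a line.
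\end{Example}

In Section \ref{sec:beyond} we will see that two runs for the same
collapsing can end at different polynomials, so the dependence on $w$
cannot be removed.

The companion result \cite[Theorem 2]{KS} concerns the
{\dfn $K$-polynomial} $[X]^K=\ch\C[X]\cdot\prod_\lambda(1-e^{-\lambda})$,
where $\ch$ is the $T$-character and $\lambda$ ranges over the weights
of $Y$. It uses the Demazure operators
$D_\alpha=(1-e^{-\alpha})^{-1}(1-e^{-\alpha}r_\alpha)$. A {\dfn $K$-run}
starts from $[Z]^K$, and applies any $D_\alpha$ that changes the current
Laurent polynomial, for as long as there is one. In \cite{KS} the general
fiber is only assumed to be connected. That too is not enough
(Example \ref{ex:K}), so we take $\kappa$ birational.

\begin{Theorem}\label{thm:K}
  Suppose that the weights of $Y$ lie in an open half-space, that $\kappa$
  is birational, and that $Z$ and $G\cdot Z$ have rational singularities.
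  Then the words of the $K$-runs are exactly the reduced words for
  $w_0w_0^P$. Every $K$-run ends at
  $$ [G\cdot Z]^K=\sum_{w\in W^P} w\cdot
  \frac{[Z]^K}{\prod_{\beta\in\Delta\setminus\Delta_P}(1-e^{-\beta})}. $$
\end{Theorem}

\subsection{Quiver loci}
Neither correction disturbs the application in \cite{KS}. Let $\Hom$ be the
space of representations of a Dynkin quiver with a given dimension vector,
$G$ the group of changes of basis, and $\Omega\subseteq\Hom$ an orbit
closure. Reineke \cite{Re} constructs a parabolic $P$ and a $P$-stable
linear subspace $Z\leq\Hom$ whose collapsing is birational onto $\Omega$.
Both are described by block triangular matrices in \cite[Section 1.2]{KS}.

\begin{Corollary*}[{\cite[Theorem 3]{KS}}]
  Let $\gamma$ range over the weights of $\Hom/Z$. Every run from
  $\prod\gamma$ ends at $[\Omega]$. In types $A$ and $D$, every $K$-run
  from $\prod(1-e^{-\gamma})$ ends at $[\Omega]^K$.
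\end{Corollary*}

\begin{proof}
  Number the vertices so that every arrow points to a smaller number, and
  let $s\in\C^\times$ act at vertex $i$ by $s^i$. All weights of $\Hom$ are
  positive on this cocharacter. The two products are $[Z]$ and $[Z]^K$,
  and in types $A$ and $D$ the variety $\Omega$ has rational singularities
  \cite{BZ1,BZ2}. Now apply Theorems \ref{thm:main}(b) and \ref{thm:K}.
\end{proof}

\subsection{Earlier work}
The effect of a single $\partial_\alpha$ on a multidegree was found by
Joseph \cite{Jo}. Brion \cite[Section 6]{Br} treats it by pushing forward
in equivariant Chow groups. The proofs in \cite[Lemma 1]{KZ} and
\cite[Corollary 1]{KS} use localization followed by a pushforward, and
\cite{KZ} remarks that this goes beyond the basic calculus of multidegrees.
To get from there to their theorem, Knutson and Shimozono compare two towers
of Bott-Samelson bundles, and localize again on $G\times^PZ$. Later formulae
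for Dynkin quiver loci \cite{Bu,Ri} also push forward from Reineke's
resolution.

We use no equivariant cohomology or Chow ring, no pushforward of classes,
and no localization theorem. In Section \ref{sec:cone} we obtain Joseph's
lemma from the defining rules for multidegrees, and in Section
\ref{sec:proofs} we iterate it on a Schubert cell. Apart from those rules,
Theorem \ref{thm:main} needs only textbook algebraic geometry and three
classical facts about reduced words.

Several of the ideas are borrowed. Sweeping $Z$ out by one minimal parabolic
at a time is the plan of \cite{KS}, and comparing the fibers over the two
fixed points of $\PP^1$ is common to \cite{Br,KZ,KS}. Our cone is the total
space of a degeneration of the kind studied by Knutson, Miller and Yong
\cite{KMY}. Knutson \cite{Kn} used such degenerations in place of
Bott-Samelson resolutions to obtain a recurrence for Schubert classes.
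Theorem \ref{thm:K} is included for completeness, and its proof is the usual
Euler characteristic computation of the Kempf-Weyman method \cite{Ke,We}.

\section{A cone, cut twice}\label{sec:cone}

\subsection{The rules for multidegrees}
For any representation $V$ of $T$, the multidegrees $[X]_V$ of the closed
$T$-stable subschemes $X\subseteq V$ are characterized by three rules
(see \cite[Section 8.5]{MS} or \cite[Section 2]{KMY}).
\begin{enumerate}
\item[(M1)] $[\{0\}]_{\{0\}}=1$.
\item[(M2)] $[X]_V$ is the sum of the multidegrees of the top-dimensional
  components of $X$, counted with multiplicity.
\item[(M3)] Let $X$ be a variety and $H\leq V$ a $T$-stable hyperplane,
  with $V/H$ of weight $\lambda$. If $X\not\subseteq H$ then
  $[X]_V=[X\cap H]_H$, and if $X\subseteq H$ then $[X]_V=\lambda\,[X]_H$.
\end{enumerate}
We omit the subscript when $V=Y$. Since the rules determine $[X]$, we have
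$[\dot wX]=w\cdot[X]$ for any $\dot w\in N(T)$ representing $w\in W$.

If some cocharacter $\xi$ is positive on all weights of $V$, then every
nonempty closed $T$-stable subset contains $0$. The sections in (M3) are
then nonempty, and induction on $\dim V$ gives $[X]_V(\xi)>0$ for nonempty
$X$. In particular, the half-space hypothesis makes the multidegree of every
$T$-stable subvariety of $Y$ nonzero.

\subsection{Joseph's lemma}
For a dominant map $f$ of varieties, let $\deg f$ be the number of points in
a general fiber if that is finite, and $0$ otherwise. Degrees multiply under
composition. For a simple root $\alpha$, let $P_\alpha\supset B$ be the
minimal parabolic, and put $g_\alpha(t)=u_{-\alpha}(t)\,\dot r_\alpha$,
where $u_{-\alpha}:\C\to B$ is the root subgroup.

\begin{Lemma*}[Joseph]
  Let $X\subseteq Y$ be a closed $B$-stable variety. Then
  $X^+=P_\alpha\cdot X$ is a closed variety, the map
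  $\psi:\C\times X\to X^+$, $(t,x)\mapsto g_\alpha(t)x$ is dominant, and
  $$ \partial_\alpha[X]=(\deg\psi)\,[X^+]. $$
  Either $X^+=X$ and $\deg\psi=0$, or $\dim X^+=\dim X+1$ and $\deg\psi>0$.
\end{Lemma*}

\begin{proof}
  Identify $P_\alpha/B$ with $\PP^1$ so that $B=[0:1]$ and
  $g_\alpha(t)B=[1:t]$. The action of $T$ comes from $\C^2=\{(u,v)\}$, with
  weight $\alpha$ on the $u$-axis and weight $0$ on the $v$-axis. The closed
  set
  $$ I=\{(pB,y): y\in pX\}\subseteq\PP^1\times Y $$
  is a locally trivial bundle over $\PP^1$ with fiber $X$. Its projection to
  $Y$ is proper with image $X^+$, and restricts to $\psi$ on the open set
  $u\neq0$. This gives everything except the formula. If $X^+=X$ then
  $r_\alpha[X]=[X]$ and both sides vanish. So assume $e=\deg\psi>0$.

  Consider the cone over $I$,
  $$ C=\{(u,v,y):([u:v],y)\in I\}\ \cup\ (0\times0\times X^+)
  \ \subseteq\ \C^2\times Y. $$
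  It is a closed $T$-stable variety of dimension $\dim X+2$. Its two
  coordinate sections each have two components:
  \begin{align*}
    C\cap\{u=0\}&=(0\times\C\times X)\ \cup\ (0\times0\times X^+),\\
    C\cap\{v=0\}&=(\C\times0\times\dot r_\alpha X)\ \cup\
    (0\times0\times X^+).
  \end{align*}
  In each line the first component has multiplicity $1$, because $C$ is a
  locally trivial bundle over $\C^2\setminus0$ with reduced fiber.

  To find the multiplicity of $0\times0\times X^+$ in the second line, work
  over the function field $K$ of $X^+$. There $I$ becomes a closed point of
  $\PP^1_K$ of degree $e$, so $C$ becomes the plane curve $f(u,v)=0$ for an
  irreducible form $f$ of degree $e$. As $C\not\subseteq\{v=0\}$, we have
  $f(u,0)=cu^e$ with $c\in K^\times$. The multiplicity is therefore $e$.

  Now compute the multidegree of $C$ from each section, by (M2) and (M3).
  In the hyperplane $\{u=0\}$ the second component contributes nothing,
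  since the $v$-axis has weight $0$. In the hyperplane $\{v=0\}$ it
  contributes $e\,\alpha\,[X^+]$. Thus
  $$ [X]\ =\ [C]_{\C^2\times Y}\ =\ r_\alpha[X]+e\,\alpha\,[X^+].
  \qedhere $$
\end{proof}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:K}}
\label{sec:proofs}

\subsection{Multidegrees}
Here are the three facts about a word $r_{\alpha_j}\cdots r_{\alpha_1}$,
with product $w$, that we need. The first two are identities of operators on
polynomials \cite{BGG,De1}. The third is the Bruhat normal form
\cite[Section 8]{St}.
\begin{enumerate}
\item[(W1)] $\partial_{\alpha_j}\cdots\partial_{\alpha_1}$ is zero if the
  word is not reduced. Otherwise it depends only on $w$, and is written
  $\partial_w$.
\item[(W2)] $\partial_{w_0}f=\sum_{v\in W}v\cdot
  \big(f/\prod_{\beta>0}\beta\big)$.
\item[(W3)] Put $g(t)=g_{\alpha_j}(t_j)\cdots g_{\alpha_1}(t_1)$. If the word
  is reduced and $w\in W^P$, then $t\mapsto g(t)P$ is a bijection from
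  $\C^j$ to the cell $BwP/P$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  (a) Given a run, put $Z_j=P_{\alpha_j}\cdots P_{\alpha_1}\cdot Z$ and
  $$ \phi_j:\C^j\times Z\to Z_j,\qquad (t,z)\mapsto g(t)z. $$
  Then $\phi_j=\psi\circ(\mathrm{id}_\C\times\phi_{j-1})$, where $\psi$ is
  the map of the Lemma for $X=Z_{j-1}$. By induction $\phi_j$ is dominant and
  $$ m_j=(\deg\phi_j)\,[Z_j]. $$
  Since multidegrees are nonzero, the Lemma also shows that
  $\partial_\alpha m_j\neq0$ exactly when $Z_j$ is not $P_\alpha$-stable, and
  that each step raises $\dim Z_j$ by one. The $P_\alpha$ generate $G$, so
  the run stops exactly when $Z_j=G\cdot Z$, that is, at $j=k$.

  As $m_k\neq0$, the word is reduced by (W1), and $m_k=\partial_w[Z]$.
  Because $Z$ is $P$-stable, $[Z]$ is $W_P$-invariant. So no reduced word
  for $w$ ends in a generator of $W_P$, which means $w\in W^P$. Now (W3)
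  identifies $\phi_k^{-1}(y)$ with $F_y\cap BwP/P$, and hence
  $\deg\phi_k=d_w$. Finally, $\phi_k$ factors through $\kappa$, and so
  through the finite part of the Stein factorization of $\kappa$, which has
  degree $d$. Therefore $d$ divides $d_w$.

  (b) Here $k=\dim G/P$, and the only element of $W^P$ of that length is
  $w=w_0w_0^P$. Its cell is open and dense, so it contains the general
  $F_y$, and $d_w=d$. Every reduced word for $w$ is the word of a run, since
  it has $k$ letters and produces $\partial_w[Z]\neq0$.

  Let $\pi$ be the product of the positive roots in $\Delta_P$. By (W2) for
  $W_P$, we have $\partial_{w_0^P}(\pi[Z])=|W_P|\,[Z]$. Applying
  $\partial_{w_0w_0^P}$, and then (W2) for $W$, we get
  $$ |W_P|\;d\,[G\cdot Z]=\partial_{w_0}(\pi[Z])
  =\sum_{v\in W}v\cdot\frac{[Z]}{\prod_{\beta\in\Delta\setminus\Delta_P}\beta}.
  $$
  The fraction is $W_P$-invariant, so the terms are constant on each coset
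  $vW_P$. Divide by $|W_P|$.
\end{proof}

\subsection{$K$-polynomials}
The $D_\alpha$ are idempotent, with image the $r_\alpha$-invariants. They
satisfy the braid relations, and so define operators $D_w$ \cite{De2}. For a
finite-dimensional $P$-module $M$, the Bott-Weyl character formula
\cite[II.4--5]{Ja} reads
$$ \sum_i(-1)^i\ch H^i(G/P,\,G\times^PM)=D_{w_0}\ch M,
\quad\text{where}\quad
D_{w_0}f=\sum_{v\in W}v\cdot\frac{f}{\prod_{\beta>0}(1-e^{-\beta})}. $$

\begin{proof}[Proof of Theorem \ref{thm:K}]
  The hypotheses give $R\kappa_*\OO=\OO_{G\cdot Z}$. So the sheaf
  $G\times^P\C[Z]$ on $G/P$ has global sections $\C[G\cdot Z]$ and no higher
  cohomology. Take a cocharacter positive on the weights of $Y$ and sum its
  $W$-translates. The result is central, and grades $\C[Z]$ by
  finite-dimensional $P$-modules. Apply the character formula in each
  degree, and multiply by the $W$-invariant $\prod_\lambda(1-e^{-\lambda})$,
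  to get
  $$ [G\cdot Z]^K=D_{w_0}[Z]^K=D_{w_0w_0^P}[Z]^K. $$
  The second equality holds because $[Z]^K$ is $W_P$-invariant. Grouping the
  sum for $D_{w_0}$ by cosets, and using $D_{w_0^P}1=1$, gives the stated sum
  over $W^P$.

  Let $w\in W^P$. By Deodhar's lemma \cite[Section 2.5]{BB}, either
  $r_\alpha w<w$, or $r_\alpha w=wr_\gamma$ for a generator $r_\gamma$ of
  $W_P$, or $r_\alpha w$ is a longer element of $W^P$. In the first two cases
  $D_\alpha$ fixes $D_w[Z]^K$. Hence a $K$-run spells a reduced word for an
  element of $W^P$, and has at most $\dim G/P$ steps. Its last term $m$ is
  $W$-invariant and $D_{w_0}D_\alpha=D_{w_0}$, so
  $m=D_{w_0}m=D_{w_0}[Z]^K=[G\cdot Z]^K$.

  The lowest-order term of $[X]^K$ at $1\in T$ is the nonzero polynomial
  $[X]$, of degree $\dim Y-\dim X$ \cite[Section 8.5]{MS}. Each $D_\alpha$
  lowers the order of vanishing at $1$ by at most one. So at least
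  $\dim G/P$ nontrivial steps are needed to get from $[Z]^K$ to
  $[G\cdot Z]^K$. It follows that every $K$-run spells a reduced word for
  $w_0w_0^P$, and that no step of such a word is trivial.
\end{proof}

\section{Beyond generically finite collapsings}\label{sec:beyond}

The number $d$ enters \cite{KS} through Proposition 1 there. Its proof
applies Lemma 1 of that paper, which is about $G$-equivariant maps, to a
Bott-Samelson map that is only $B$-equivariant. Example \ref{ex:curves}
contradicts the proposition. Two variants show that the other differences
between our statements and theirs are also forced.

\begin{Example}\label{ex:two}
  Let $G=GL_2\times GL_2$, with weights $x_1,x_2$ and $x'_1,x'_2$ on the two
  standard representations. Take $P=B$ and $Y=\C^2\otimes\Sym^2\C^2$, and
  let $Z$ be the sum of all the weight spaces but the highest. Then
  $G\cdot Z=Y$ and $[Z]=x_1+2x'_1$. There are two runs, ending at
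  $$ \partial_{x_1-x_2}[Z]=1\qquad\text{and}\qquad
  \partial_{x'_1-x'_2}[Z]=2. $$
  The general fiber is an irreducible curve of bidegree $(1,2)$ in
  $\PP^1\times\PP^1$. So no constant depending on $\kappa$ alone can replace
  $d_w$ in Theorem \ref{thm:main}(a).
\end{Example}

\begin{Example}\label{ex:K}
  Take $n=3$ in Example \ref{ex:curves}. Both $Z$ and $G\cdot Z=Y$ are
  smooth, and the general fiber is connected. With $a_i=e^{-x_i}$, the only
  $K$-run is
  $$ 1-a_1^3\ \longmapsto\ 1+a_1^2a_2+a_1a_2^2\ \longmapsto\ 1-a_1a_2a_3, $$
  whereas $[Y]^K=1$. The extra term comes from $R^1\kappa_*\OO$, which has
  rank one because a plane cubic has arithmetic genus one.
\end{Example}

\begin{thebibliography}{KMY}

\bibitem[BGG]{BGG} I. N. Bernstein, I. M. Gel'fand, S. I. Gel'fand,
  Schubert cells and cohomology of the spaces $G/P$,
  Russian Math. Surveys 28 (1973), no. 3, 1--26.

\bibitem[BB]{BB} A. Bj\"orner, F. Brenti,
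  {\em Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[BZ1]{BZ1} G. Bobi\'nski, G. Zwara,
  Normality of orbit closures for Dynkin quivers of type $A_n$,
  Manuscripta Math. 105 (2001), 103--109.

\bibitem[BZ2]{BZ2} G. Bobi\'nski, G. Zwara,
  Schubert varieties and representations of Dynkin quivers,
  Colloq. Math. 94 (2002), 285--309.

\bibitem[Br]{Br} M. Brion, Equivariant Chow groups for torus actions,
  Transform. Groups 2 (1997), 225--267.

\bibitem[Bu]{Bu} A. S. Buch, Quiver coefficients of Dynkin type,
  arXiv:0708.3418.

\bibitem[De1]{De1} M. Demazure,
  Invariants sym\'etriques entiers des groupes de Weyl et torsion,
  Invent. Math. 21 (1973), 287--301.

\bibitem[De2]{De2} M. Demazure,
  D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees,
  Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 53--88.

\bibitem[Ja]{Ja} J. C. Jantzen,
  {\em Representations of algebraic groups}, 2nd ed., AMS, 2003.

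\bibitem[Jo]{Jo} A. Joseph, On the variety of a highest weight module,
  J. Algebra 88 (1984), 238--278.

\bibitem[Ke]{Ke} G. Kempf, On the collapsing of homogeneous bundles,
  Invent. Math. 37 (1976), 229--239.

\bibitem[Kn]{Kn} A. Knutson,
  Schubert patches degenerate to subword complexes, arXiv:0801.4114.

\bibitem[KMY]{KMY} A. Knutson, E. Miller, A. Yong,
  Gr\"obner geometry of vertex decompositions and of flagged tableaux,
  arXiv:math/0502144.

\bibitem[KS]{KS} A. Knutson, M. Shimozono,
  Kempf collapsing and quiver loci, arXiv:math/0608327.

\bibitem[KZ]{KZ} A. Knutson, P. Zinn-Justin,
  A scheme related to the Brauer loop model, arXiv:math/0503224.

\bibitem[MS]{MS} E. Miller, B. Sturmfels,
  {\em Combinatorial commutative algebra}, Springer, 2005.

\bibitem[Re]{Re} M. Reineke, Quivers, desingularizations and canonical bases,
  in {\em Studies in memory of Issai Schur}, Progr. Math. 210,
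  Birkh\"auser, 2003, 325--344.

\bibitem[Ri]{Ri} R. Rim\'anyi, Quiver polynomials in iterated residue form,
  arXiv:1302.2580.

\bibitem[St]{St} R. Steinberg, {\em Lectures on Chevalley groups},
  Yale University, 1968.

\bibitem[We]{We} J. Weyman,
  {\em Cohomology of vector bundles and syzygies},
  Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
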